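\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\jp}{\langle\xi\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Viscous traveling waves in infinite depth]{Traveling wave solutions to the free boundary incompressible Navier-Stokes equations in infinite depth}
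\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct localized traveling waves on the surface of an infinitely deep, viscous, incompressible fluid in two and three dimensions. The waves are driven by a bulk force and a surface stress that translate at an arbitrary nonzero speed. For small data we prove well-posedness, with surface tension optional in two dimensions. In three dimensions we also prove existence for data of any size, provided that gravity and surface tension are strong enough. Earlier constructions require a rigid bottom. We show that without one, the waves driven by a nonzero surface pressure have infinite kinetic energy, so the velocity cannot lie in a standard Sobolev space. We place it in an anisotropic space instead. The main analytic step is a trilinear estimate for the convective term in this space.
\end{abstract}

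\maketitle

\section{Introduction}

A disturbance that moves steadily across deep water carries a wave pattern with it. For the free boundary Navier-Stokes equations, the rigorous study of such patterns began with Leoni and Tice \cite{LT} and has since grown in many directions (see Section \ref{s:prev}). To our knowledge, every one of these constructions places a rigid bottom under the fluid. The bottom supplies a Poincar\'e inequality, and it absorbs the momentum that the disturbance feeds into the fluid. In infinite depth this momentum must escape through a slowly decaying wake.

In this paper we solve the existence problem in infinite depth. We rely on an idea from the work of Koganemaru and Tice \cite{KT} on inclined layers: an unknown that decays too slowly is placed in an anisotropic space dictated by the linear symbol, and the nonlinearity is controlled by a trilinear estimate at low frequencies. In \cite{KT} that unknown is the free surface. Here it is the velocity.

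\subsection{Description of the fluid and the traveling wave problem}

Let $n\in\{2,3\}$ and $d=n-1$. We normalize the density and viscosity to one, and write $g>0$ for gravity and $\sigma\ge0$ for surface tension. The fluid is driven by a bulk force $f:\R^n\to\R^n$ and a surface stress $\cT:\R^d\to\R^{n\times n}$, both at rest in a frame moving with velocity $\gamma e_1$, where $\gamma\neq0$. In this frame a traveling wave occupies the set $\Omega_\eta=\{y\in\R^n: y_n<\eta(y')\}$ and satisfies
\begin{equation}\label{NS}
\begin{cases}
(v-\gamma e_1)\cdot\nabla v-\Delta v+\nabla q=f,\quad \dv v=0&\text{in }\Omega_\eta,\\
(qI-\D v)\cN=(g\eta-\sigma\cK(\eta))\cN+\cT\cN&\text{on }\p\Omega_\eta,\\
v\cdot\cN=-\gamma\p_1\eta&\text{on }\p\Omega_\eta,\\
v\to0,\quad\eta\to0&\text{at infinity}.
\end{cases}
\end{equation}
Here $v$ is the velocity, $q$ is the pressure minus its hydrostatic value, and
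\[
\D v=\nabla v+(\nabla v)^T,\qquad \cN=(-\nabla'\eta,1),\qquad \cK(\eta)=\dv'\frac{\nabla'\eta}{\sqrt{1+|\nabla'\eta|^2}}.
\]
An applied surface pressure $P$ corresponds to $\cT=PI$.

Suppose that $\eta\in H^{4}(\R^d)$, and that $v$ is bounded and solenoidal with $\nabla v\in L^2$. We call $(v,\eta)$ a \emph{weak solution} if the last two lines of \eqref{NS} hold and
\begin{equation}\label{weak}
\int_{\Omega_\eta}\Big([(v-\gamma e_1)\cdot\nabla v]\cdot\phi+\tfrac12\D v:\D\phi-f\cdot\phi\Big)
+\int_{\R^d}\big[(g\eta-\sigma\cK(\eta))\cN+\cT\cN\big]\cdot\phi(y',\eta(y'))\,dy'=0
\end{equation}
for every solenoidal $\phi\in H^1(\Omega_\eta;\R^n)$.

\subsection{Previous work}\label{s:prev}

Leoni and Tice \cite{LT} constructed small forced solitary waves in a layer of finite depth. Their theory has been extended to several layers \cite{ST1}, to inclined and periodic layers \cite{KT}, to stationary and slow waves in three dimensions \cite{ST2}, and to heat conducting fluids \cite{CT}. Banihashemi and Nguyen \cite{BN} constructed large periodic forced waves. On an incline, gravity alone sustains bores \cite{ST3} and roll waves \cite{AW}. The depth is finite in all of these papers.

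Infinite depth is the classical setting for the linear theory of viscous ship waves (see, e.g., Cumberbatch \cite{Cu}). It is also the regime of the moving pressure experiments of Diorio, Cho, Duncan, and Akylas \cite{DCDA}. The closest nonlinear results that we know of treat different problems. Saito and Shibata \cite{SS} study the initial value problem near rest. Eiter, Kyed, and Shibata \cite{EKS} construct steadily falling drops, for which the free boundary is compact. We know of no earlier construction of nontrivial solutions to \eqref{NS}.

Without a free boundary, small plane flows with a nonzero velocity at infinity go back to Finn and Smith \cite{FS}. They have also been treated in $L^q$ spaces \cite[Chapter XII]{G2} and by anisotropic Fourier methods \cite{KM,FT}. For large flows past a three dimensional obstacle, Galdi \cite{G1} combined the space $\{\nabla u\in L^2,\ \p_1u\in\dot H^{-1}\}$ and its embedding in $L^4$ with the degree for proper Fredholm maps. Section \ref{s:large} follows his strategy.

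\subsection{Reformulation in a fixed domain}

Let $\Pi=\R^d\times(-\infty,0)$ and identify $\Sigma=\p\Pi$ with $\R^d$. A hat denotes the unitary Fourier transform in $x'\in\R^d$, normalized so that $\p_j$ becomes $i\xi_j$. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and extend $\eta$ to the function $\bar\eta$ on $\R^n$ whose transform is $\chi(\jp x_n)\hat\eta(\xi)$. Then $\norm{\bar\eta}_{H^{s+2}(\R^n)}\lesssim\norm{\eta}_{H^{s+3/2}}$ for every integer $s\ge0$. Put
\[
\fF(x)=x+\bar\eta(x)e_n,\qquad J=1+\p_n\bar\eta,\qquad M=J^{-1}\nabla\fF=I+B,\qquad E\eta=\p_1\bar\eta\,e_n-\p_n\bar\eta\,e_1 .
\]

For $s\ge3$ we fix $\delta_0>0$ so small that $\norm\eta_{H^{s+3/2}}<\delta_0$ has two consequences. First, $|\nabla\bar\eta|\le1/2$. Second, the power series of $J^{-1}-1$ and $(1+|\nabla'\eta|^2)^{-1/2}-1$ converge in the algebras $H^{s+1}(\Pi)$ and $H^{s+1/2}(\R^d)$, respectively. The map $\fF:\Pi\to\Omega_\eta$ is then a diffeomorphism with bounded first and second derivatives.

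Following Beale \cite{Be}, we use the Piola transform
\begin{equation}\label{piola}
v\circ\fF=Mu,\qquad \phi\circ\fF=M\varphi .
\end{equation}
It is a bijection between the solenoidal $H^1$ fields on the two domains, and $M\varphi\cdot\cN=\varphi_n$ on $\Sigma$. The field $E\eta$ is solenoidal and has normal trace $\p_1\eta$. So if we set
\begin{equation}\label{wb}
w=u+\gamma E\eta,\qquad b=w-\gamma e_1,
\end{equation}
then the kinematic condition reads $w_n=0$ on $\Sigma$. Moreover $b=J(\nabla\fF)^{-1}(Mu-\gamma e_1)$. Let $\D_\eta z$ denote the sum of $\nabla z(\nabla\fF)^{-1}$ and its transpose. Then \eqref{weak} is equivalent to
\begin{equation}\label{flat}
\int_\Pi\Big([b\cdot\nabla(Mu)]\cdot M\varphi+\tfrac J2\,\D_\eta(Mu):\D_\eta(M\varphi)\Big)+\int_\Sigma(g\eta-\sigma\cK(\eta))\varphi_n=\mathcal F(\varphi)
\end{equation}
for all $\varphi\in V:=\{\varphi\in H^1(\Pi;\R^n):\dv\varphi=0\}$, where
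\begin{equation}\label{F}
\mathcal F(\varphi)=\int_\Pi(\nabla\fF)^T(f\circ\fF)\cdot\varphi-\int_\Sigma M^T\cT\cN\cdot\varphi .
\end{equation}

\subsection{Statement of main results}

Let $\mu(\xi)=|\xi_1|/|\xi|+|\xi|$ be the weight of \cite{KT}. We seek the velocity in the space $\cH^s$ of solenoidal fields on $\Pi$, and the surface in the space $\cZ^s$ of functions on $\R^d$, with norms
\begin{equation}\label{norms}
\norm u_{\cH^s}^2=\int_{\R^d}\int_{-\infty}^0\jp^{2s}\big(|\xi|\mu(\xi)|\hat u|^2+|\p_n\hat u|^2\big)\,dx_n\,d\xi,\qquad
\norm\eta_{\cZ^s}^2=\int_{\R^d}\frac{\jp^{2s+4}}{\mu(\xi)}|\hat\eta|^2\,d\xi .
\end{equation}
Since $\mu\le1+|\xi|$, we have $\cZ^s\hookrightarrow H^{s+3/2}(\R^d)$, with equality when $n=2$. Our first result is the nonlinear estimate on which the others rest.

\begin{thm}[Proved in Section \ref{s:tri}]\label{t:tri}
For $u,z\in\cH^0$ and $\varphi\in V$ we have
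\begin{equation}\label{tri}
\Big|\int_\Pi(u\cdot\nabla z)\cdot\varphi\Big|\lesssim\norm u_{\cH^0}\norm z_{\cH^0}\norm\varphi_{\cH^0}.
\end{equation}
\end{thm}

Now let $s\ge3$ be an integer. The data $(f,\cT)$ belong to
\[
\mathcal D^s=(L^1\cap H^{s+3})(\R^n;\R^n)\times(L^1\cap H^s)(\R^d;\R^{n\times n}).
\]
We call $(u,\eta)\in\cH^s\times\cZ^s$ a \emph{traveling wave} if $\norm\eta_{H^{s+3/2}}<\delta_0$ and the pair $(v,\eta)$ given by \eqref{piola} is a weak solution.

\begin{thm}[Proved in Section \ref{s:small}]\label{t:small}
Let $\gamma\ne0$ and $g>0$. Assume that $\sigma>0$ if $n=3$, and that $\sigma\ge0$ if $n=2$. There are $\delta,\rho,C>0$ such that, whenever $\norm{(f,\cT)}_{\mathcal D^s}<\delta$, there is exactly one traveling wave with $\norm u_{\cH^s}+\norm\eta_{\cZ^s}<\rho$. It is a $C^2$ function of the data and satisfies
\[
\norm u_{\cH^s}+\norm\eta_{\cZ^s}\le C\norm{(f,\cT)}_{\mathcal D^s}.
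\]
\end{thm}

No sign, symmetry, or mean zero condition is imposed on the data. The speed may lie on either side of the minimal inviscid phase speed $(4g\sigma)^{1/4}$. In three dimensions we can also drop the smallness of the data.

\begin{thm}[Proved in Section \ref{s:large}]\label{t:large}
Let $n=3$, $\gamma\neq0$, and $g,\sigma>0$, and let $(f,\cT)\in\mathcal D^s$ be arbitrary. There are $\ep_0,C>0$ such that, for $0<\ep<\ep_0$, the problem with gravity $g/\ep$ and surface tension $\sigma/\ep$ has a traveling wave with $\norm u_{\cH^s}\le C$ and $\norm\eta_{\cZ^s}\le C\ep$.
\end{thm}

In physical terms, waves exist at every Reynolds number and Bond number once the Froude number is small. The last result describes the waves.

\begin{thm}[Proved in Section \ref{s:prop}]\label{t:prop}
Let $(u,\eta)$ be any traveling wave with data in $\mathcal D^s$.
\begin{enumerate}
\item There is a pressure $q$ such that $(v,q,\eta)\in C^2(\overline{\Omega_\eta})\times C^1(\overline{\Omega_\eta})\times C^3(\R^d)$ solves \eqref{NS} classically.
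\item If $f=0$ and $\cT=PI$ with $P\not\equiv0$, then
\begin{equation}\label{drag}
\gamma\int_{\R^d}P\,\p_1\eta=\frac12\int_{\Omega_\eta}|\D v|^2>0\qquad\text{and}\qquad\int_{\Omega_\eta}|v|^2=\infty .
\end{equation}
\end{enumerate}
\end{thm}

By contrast, the velocities in \cite{LT,KT} are square integrable. Our results do not cover $\gamma=0$, the case $\sigma=0$ in three dimensions, or large data in two dimensions. In the last case the limit $\ep\to0$ leads to a symmetric instance of the plane problem that is listed as open in \cite{GKR}.

\subsection{Discussion of techniques and plan of attack}

The spaces \eqref{norms} come from the following heuristics. For long waves, gravity makes the surface act like a flat wall with perfect slip. The velocity is then governed by the Oseen operator $-\gamma\p_1-\Delta$, whose symbol has size $|\xi_1|+|\xi|^2=|\xi|\mu(\xi)$. In finite depth a symbol of this size governs the surface. This is why \cite{LT,KT} measure the surface with the weight $\mu$, which matches data in $\dot H^{-1}$.

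That weight is too strong for our velocity. The integral $\int P\p_1\eta$ in \eqref{drag} is the horizontal resultant of the applied force. It does not vanish, and in the plane a force with nonzero resultant is not in $\dot H^{-1}$. We therefore use $(|\xi|\mu)^{1/2}$, the geometric mean of $\mu$ and the Dirichlet weight $|\xi|$. This space admits forces with nonzero resultant, and its low frequencies are still bounded functions.

It then remains to estimate $u\cdot\nabla u$ in the dual space, and the algebra theorem of \cite{KT} does not give this. We adapt its proof, whose central estimate is credited there to B.~Pausader. As in \cite{KT}, we dispose of high frequencies by Sobolev embedding, reduce to a trilinear integral over low frequencies, and split that integral according to the relative sizes of the frequencies. In two dimensions the resulting kernel is scale critical, and we need both incompressibility and an integration by parts in depth to reach it.

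In the linear problem we recover half a derivative in $x_1$ from the imaginary part of the energy identity. This is the Hilbert transform device of Kaplan \cite{Ka} for parabolic equations. The free surface obstructs it, because kinetic and potential energy enter with opposite signs. We show that the potential energy term can be absorbed at low frequencies, which is the only place where the half derivative is needed.

\subsection{Notational conventions and outline of article}

We write $A\lesssim A'$ when $A\le CA'$ with $C$ depending only on $n,s,\gamma,g,\sigma$. Multi-indices are always horizontal, and $s$ is a nonnegative integer. For a function $U$ of $x_n<0$ we write $\dot U=\p_nU$, and $\norm U$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(-\infty,0)$. Mixed norms such as $L^p_{x_n}H^s$ have the horizontal norm inside.

Section \ref{s:space} develops the spaces, Section \ref{s:lin} solves the linear problem, and Section \ref{s:non} proves Theorems \ref{t:small}--\ref{t:prop}. Three results quoted from the literature are stated in Appendix \ref{s:app}.

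\section{The anisotropic space $\cH^s$}\label{s:space}

\subsection{Definition and general properties}

For $\xi\ne0$ let $m(\xi)^2=|\xi|\mu(\xi)=|\xi_1|+|\xi|^2$. Define
\[
V_\xi=\{U\in H^1((-\infty,0);\C^n):i\xi\cdot U'+\dot U_n=0\},\qquad N_\xi(U)^2=m^2\norm U^2+\norm{\dot U}^2,
\]
where $U'=(U_1,\dots,U_d)$. The inequality $\sup|U|^2\le2\norm U\norm{\dot U}$ gives, for $U\in V_\xi$,
\begin{equation}\label{fiber}
\sup|U|\le m^{-1/2}N_\xi(U),\qquad\norm{\dot U_n}\le|\xi|\norm U,\qquad\sup|U_n|\le\sqrt2\,\mu^{-1/2}N_\xi(U).
\end{equation}
Since $m\ge|\xi|^{1/2}$ for $d=1$ and $m\ge|\xi|$ for $d=2$, we also have
\begin{equation}\label{int}
\int_{|\xi|\le1}m^{-1}\,d\xi<\infty .
\end{equation}

We define $\cH^s$ as the space of real fields $u$ whose transform is a measurable function with $\hat u(\xi,\cdot)\in V_\xi$ for a.e.\ $\xi$ and
\[
\norm u_{\cH^s}^2=\int\jp^{2s}N_\xi(\hat u(\xi))^2\,d\xi<\infty.
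\]
By \eqref{fiber} and \eqref{int}, every measurable family with finite norm lies in $L^1+L^2$ for each $x_n$, so it is the transform of a function. Hence $\cH^s$ is a separable Hilbert space. It contains every solenoidal field in $H^{s+1}(\Pi)$. Removing the frequencies $|\xi|<1/j$ shows that $V$ is dense in $\cH^0$. We write
\[
\cH^s_0=\{w\in\cH^s:w_n|_\Sigma=0\},\qquad [u]=\norm{|\xi_1|^{1/2}\hat u}_{L^2},
\]
so that $\norm u_{\cH^0}^2=[u]^2+\norm{\nabla u}_{L^2}^2$.

\begin{lem}\label{l:basic}
Let $u\in\cH^s$, and split $u=u_l+u_h$ into the frequencies $|\xi|\le1$ and $|\xi|>1$.
\begin{enumerate}
\item We have $\norm{u_l}_{L^\infty_{x_n}W^{s,\infty}}+\norm{u_h}_{H^1(\Pi)}\lesssim\norm u_{\cH^0}$ and $\norm{u_h}_{L^\infty_{x_n}H^s}+\norm{\nabla u}_{L^2_{x_n}H^s}\lesssim\norm u_{\cH^s}$.
\item If $s\ge2$, then $u$ is continuous on $\overline\Pi$ and tends to zero at infinity.
\item If $n=3$, then $\norm u_{L^4}^2\lesssim[u]\,\norm{\nabla u}_{L^2}$.
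\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from \eqref{fiber}, \eqref{int}, and Cauchy-Schwarz. For $s\ge2$ the same argument gives $\hat u\in L^1(\R^d;C_0((-\infty,0]))$, and the Riemann-Lebesgue lemma yields the second item.

For the third we may assume that $u\in V$. Reflect $u$ evenly in $x_3$, and let $\tilde u(\xi_1,k)$ with $k\in\R^2$ be its full Fourier transform. The embeddings $\dot H^{1/4}(\R)\hookrightarrow L^4$ and $\dot H^{1/2}(\R^2)\hookrightarrow L^4$, together with Minkowski's inequality, give $\norm u_{L^4}^2\lesssim\int|\xi_1|^{1/2}|k||\tilde u|^2$. Now apply Cauchy-Schwarz.
\end{proof}

Let $\cY^0$ be the dual of $\cH^0$. By the Riesz theorem, each $F\in\cY^0$ has the form $F(\varphi)=\int F_\xi(\hat\varphi(\xi))\,d\xi$ with antilinear functionals $F_\xi$ on $V_\xi$. Let $\beta_F(\xi)$ be the norm of $F_\xi$ with respect to $N_\xi$. We define $\cY^s$ by the norm
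\[
\norm F_{\cY^s}=\norm{\jp^s\beta_F}_{L^2}\asymp\sum_{|\alpha|\le s}\norm{\p^\alpha F}_{\cY^0}.
\]
We also use the spaces
\[
T^s=L^2_{x_n}H^s,\qquad P^s=L^1_{x_n}(L^1\cap H^s),\qquad\mathcal M^s=L^\infty_{x_n}(H^s+W^{s,\infty}).
\]
For $s\ge2$ the space $H^s(\R^d)$ is an algebra and a module over $W^{s,\infty}$. With Lemma \ref{l:basic} and the trace theorem, this gives the continuous inclusions
\begin{equation}\label{prod}
\mathcal M^s\cdot T^s\subset T^s,\qquad T^s\cdot T^s\subset P^s,\qquad\cH^s\subset\mathcal M^s,\qquad H^{s+1}(\Pi)\subset\mathcal M^s\cap T^s .
\end{equation}

\begin{lem}\label{l:dual}
Each of the following functionals of $\varphi\in V$ extends to an element of $\cY^s$ that depends boundedly on the indicated function.
\begin{enumerate}
\item $\int_\Pi G:\nabla\varphi$, for $G\in T^s$.
\item $\int_\Pi h\cdot\varphi$, for $h\in P^s$ or $h\in L^1(\Pi)\cap T^s$.
\item $\int_\Sigma k\cdot\varphi$, for $k\in L^1\cap H^s$.
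\item $\int_\Sigma r\cdot\nabla'\varphi_n$, for $r\in H^{s+1/2}$.
\item $\int_\Sigma(g\zeta-\sigma\Delta'\zeta)\varphi_n$, for $\zeta\in\cZ^s$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{fiber}, the function $\beta_F$ is bounded in the five cases by a constant times
\[
\norm{\hat G},\qquad\min\{m^{-1/2}\norm{\hat h}_{L^1_{x_n}},\,m^{-1}\norm{\hat h}\},\qquad m^{-1/2}|\hat k|,\qquad|\xi|^{1/2}|\hat r|,\qquad\mu^{-1/2}\jp^2|\hat\zeta| .
\]
This settles items (1), (4), and (5). In items (2) and (3), on $|\xi|\le1$ we use \eqref{int} with the bounds $\norm{\hat h}_{L^1_{x_n}}\le\norm h_{L^1}$ and $|\hat k|\le\norm k_{L^1}$. On $|\xi|>1$ we use $m\ge1$, together with Minkowski's inequality when $h\in P^s$.
\end{proof}

\subsection{The trilinear estimate}\label{s:tri}

We first bound the model integral that appears in two dimensions.

\begin{lem}\label{l:kernel}
For real numbers with $\xi+\lambda+\tau=0$, let $k_-$ and $k_+$ be the least and the greatest of $|\xi|,|\lambda|,|\tau|$. For nonnegative $a_1,a_2,a_3\in L^2(\R)$ we have
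\[
\iint(k_-k_+)^{-1/4}a_1(\xi)a_2(\lambda)a_3(\tau)\,d\xi\,d\lambda\le12\norm{a_1}_{L^2}\norm{a_2}_{L^2}\norm{a_3}_{L^2}.
\]
\end{lem}

\begin{proof}
The kernel and the measure are invariant under permutations of the three variables. So it suffices to bound the integral over $|\xi|\le|\lambda|\le|\tau|$ with the constant $2$. By Cauchy-Schwarz, that integral is at most
\[
\norm{a_1}_{L^2}\norm{a_2}_{L^2}\Big(\int a_3(\tau)^2|\tau|^{-1/2}\int_{|\xi|\le|\tau|}|\xi|^{-1/2}\,d\xi\,d\tau\Big)^{1/2}=2\norm{a_1}_{L^2}\norm{a_2}_{L^2}\norm{a_3}_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tri}]
Lemma \ref{l:basic} gives $\cH^0\hookrightarrow L^\infty+H^1$, and $H^1\hookrightarrow L^4$. Hence, for fixed $\varphi\in V$, the integral in \eqref{tri} converges absolutely and is continuous in $u,z\in\cH^0$. We may therefore assume that $u,z\in V$. For $n=3$, the estimate follows from H\"older's inequality and Lemma \ref{l:basic}(3).

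Let $n=2$. Lemma \ref{l:basic}(1) gives
\[
\norm{|u_h||\varphi|}_{L^2}+\norm{|u_l||\varphi_h|}_{L^2}\lesssim\norm u_{\cH^0}\norm\varphi_{\cH^0},
\]
so only $\int(u_l\cdot\nabla z)\cdot\varphi_l$ remains. Up to a constant it equals $\iint(I_1+I_2)\,d\xi\,d\lambda$, taken over $\xi+\lambda+\tau=0$ with $|\xi|,|\tau|\le1$, where
\[
I_1=i\lambda\int_{-\infty}^0U_1\,W\cdot\Phi,\qquad I_2=\int_{-\infty}^0U_2\,\dot W\cdot\Phi,\qquad U=\hat u(\xi),\quad W=\hat z(\lambda),\quad\Phi=\hat\varphi(\tau).
\]
Put $a_1=N_\xi(U)$, $a_2=N_\lambda(W)$, $a_3=N_\tau(\Phi)$, and $A=a_1a_2a_3$. Since $d=1$, we have $m\ge|\xi|^{1/2}$ and $\mu\ge1$. So \eqref{fiber} gives
\[
\norm U\le|\xi|^{-1/2}a_1,\quad\sup|U|\le|\xi|^{-1/4}a_1,\quad\norm{\dot U}\le a_1,\quad\sup|U_2|\le\sqrt2a_1,\quad\norm{\dot U_2}\le|\xi|^{1/2}a_1,
\]
and the same bounds hold for $W$ and $\Phi$. Note that $k_+\le2$, and that the larger of any two of $|\xi|,|\lambda|,|\tau|$ is at least $k_+/2$.

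If $|\xi|\le|\tau|$, then
\[
|I_1|\le|\lambda|\sup|U|\,\norm W\norm\Phi\le|\lambda|^{1/2}|\tau|^{-1/2}|\xi|^{-1/4}A\lesssim k_-^{-1/4}A .
\]
If $|\tau|<|\xi|$, we exchange the roles of $U$ and $\Phi$ and obtain the same bound.

If $|\lambda|\le|\tau|$, then
\[
|I_2|\le\sup|U_2|\,\norm{\dot W}\norm\Phi\lesssim|\tau|^{-1/2}A\lesssim k_+^{-1/2}A.
\]
If $|\tau|<|\lambda|$, we first integrate by parts:
\[
I_2=U_2(0)\,W(0)\cdot\Phi(0)-\int_{-\infty}^0\dot U_2\,W\cdot\Phi-\int_{-\infty}^0U_2\,W\cdot\dot\Phi .
\]
Estimating $\Phi$ in $L^\infty$ in the middle term, we obtain
\[
|I_2|\lesssim\big(|\lambda\tau|^{-1/4}+|\xi|^{1/2}|\lambda|^{-1/2}|\tau|^{-1/4}+|\lambda|^{-1/2}\big)A\lesssim\big((k_-k_+)^{-1/4}+k_-^{-1/4}+k_+^{-1/2}\big)A .
\]
Since $k_-\le k_+\le2$, in every case $|I_1|+|I_2|\lesssim(k_-k_+)^{-1/4}A$. Lemma \ref{l:kernel} completes the proof.
\end{proof}

Let $\cB(u,z)\in\cY^0$ be the extension of the functional in \eqref{tri}. Horizontal derivatives preserve solenoidal fields, so the Leibniz rule shows that
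\begin{equation}\label{Bs}
\norm{\cB(u,z)}_{\cY^s}\lesssim\norm u_{\cH^s}\norm z_{\cH^s}\qquad\text{for every }s\ge0 .
\end{equation}

\section{Linear analysis}\label{s:lin}

We treat Theorems \ref{t:small} and \ref{t:large} together by writing $\eta=\ep\zeta$ and taking gravity and surface tension to be $g/\ep$ and $\sigma/\ep$. Let $\cX^s=\cH^s_0\times\cZ^s$. For $(w,\zeta)\in\cX^s$ and $\ep\in\R$, set $u=w-\ep\gamma E\zeta\in\cH^s$, as in \eqref{wb}, and define
\[
L_\ep(w,\zeta)(\varphi)=\int_\Pi\big(-\gamma\p_1u\cdot\varphi+\tfrac12\D u:\D\varphi\big)+\int_\Sigma(g\zeta-\sigma\Delta'\zeta)\varphi_n .
\]
The inequality $|\xi_1|\le m^2$ and Lemma \ref{l:dual} show that $L_\ep:\cX^s\to\cY^s$ is bounded.

\subsection{The problem at a fixed frequency}

Let $\D_\xi$ denote $\D$ with $\nabla'$ replaced by $i\xi$, and put
\[
a_\xi(U,\Phi)=-i\gamma\xi_1(U,\Phi)+\tfrac12(\D_\xi U,\D_\xi\Phi),\qquad\Lambda=g+\sigma|\xi|^2 .
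\]
We will use the following form of Korn's inequality.

\begin{lem}\label{l:korn}
For $\xi\neq0$ and $U\in V_\xi$ we have $|\xi|^2\norm U^2+\norm{\dot U}^2\lesssim\norm{\D_\xi U}^2$.
\end{lem}

\begin{proof}
After a rotation and a dilation we may take $\xi=e_1$. Then $e=\norm{\D_\xi U}$ bounds $\norm{U_j}$ for $j<n$, $\norm{\dot U_j}$ for $j>1$, and $\norm{\dot U_1+iU_n}$. Pairing $\dot U_1+iU_n$ with $iU_n$ and integrating by parts gives
\[
\norm{U_n}^2\le e\norm{U_n}+e^2+|U_1(0)||U_n(0)|\le e\norm{U_n}+e^2+2e(e+\norm{U_n}).
\]
Thus $\norm{U_n}\lesssim e$, and then $\norm{\dot U_1}\lesssim e$.
\end{proof}

\begin{prop}\label{p:fiber}
Let $\ep\in[0,1]$ and $\xi\ne0$, and let $F_\xi$ be an antilinear functional on $V_\xi$ of norm $\beta$ with respect to $N_\xi$. There is a unique pair $(U,Z)\in V_\xi\times\C$ such that
\begin{equation}\label{ode}
a_\xi(U,\Phi)+\Lambda Z\,\overline{\Phi_n(0)}=F_\xi(\Phi)\quad\text{for all }\Phi\in V_\xi,\qquad U_n(0)=-i\ep\gamma\xi_1Z .
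\end{equation}
Uniformly in $\xi$ and $\ep$, it satisfies $N_\xi(U)+\mu^{-1/2}\Lambda|Z|\lesssim\beta$.
\end{prop}

\begin{proof}
By Lemma \ref{l:korn}, the form $a_\xi$ is coercive on $V_\xi$ for each fixed $\xi$. Let $U^0,U^*\in V_\xi$ solve $a_\xi(U^0,\Phi)=F_\xi(\Phi)$ and $a_\xi(U^*,\Phi)=\overline{\Phi_n(0)}$. Then \eqref{ode} is equivalent to
\[
U=U^0-\Lambda ZU^*,\qquad\big(\Lambda U^*_n(0)-i\ep\gamma\xi_1\big)Z=U^0_n(0).
\]
The field $\Phi^*=(i\xi/|\xi|,1)e^{|\xi|x_n}$ belongs to $V_\xi$ and has $\Phi^*_n(0)=1$, so $U^*\ne0$. Hence $\operatorname{Re}U_n^*(0)=\operatorname{Re}a_\xi(U^*,U^*)>0$. This gives existence and uniqueness.

Write $N=N_\xi(U)$. We have $N_\xi(\Phi^*)^2=\mu+|\xi|\le2\mu$ and $|a_\xi(U,\Phi)|\lesssim N\,N_\xi(\Phi)$. Testing with $\Phi^*$ therefore yields
\begin{equation}\label{Z}
\Lambda|Z|\lesssim\mu^{1/2}(N+\beta).
\end{equation}
Testing with $U$ yields
\[
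\tfrac12\norm{\D_\xi U}^2-i\gamma\xi_1\big(\norm U^2-\ep\Lambda|Z|^2\big)=F_\xi(U).
\]
The real part and Lemma \ref{l:korn} give
\begin{equation}\label{re}
|\xi|^2\norm U^2+\norm{\dot U}^2\lesssim\beta N .
\end{equation}
The imaginary part, \eqref{Z}, and $\Lambda\ge g$ give
\begin{equation}\label{im}
|\xi_1|\norm U^2\lesssim\beta N+|\xi_1|\mu\,(N+\beta)^2 .
\end{equation}

If $|\xi|\le r\le1$, then $|\xi_1|\mu\le2r$. For a small fixed $r$ we add \eqref{re} and \eqref{im}, absorb the term containing $N^2$, and find that $N\lesssim\beta$. If $|\xi|>r$, then $m^2\le(1+1/r)|\xi|^2$, and \eqref{re} alone gives $N\lesssim\beta$. The bound for $Z$ now follows from \eqref{Z}.
\end{proof}

\subsection{The linear isomorphism}

\begin{thm}\label{t:iso}
Let $s\ge0$. Assume either that $\sigma>0$ and $\ep\in[0,1]$, or that $\sigma=0$, $n=2$, and $\ep=1$. Then $L_\ep:\cX^s\to\cY^s$ is an isomorphism.
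\end{thm}

\begin{proof}
The equation $L_\ep(w,\zeta)=F$ says that $(\hat u(\xi),\hat\zeta(\xi))$ solves \eqref{ode} for a.e.\ $\xi$. So $L_\ep$ is injective.

Conversely, given $F\in\cY^s$, we define $(\hat u,\hat\zeta)$ by Proposition \ref{p:fiber}. These functions are measurable, since $V_\xi$ and $a_\xi$ depend continuously on $\xi\ne0$. By uniqueness they have the conjugation symmetry of transforms of real functions. The proposition gives $\norm u_{\cH^s}\lesssim\norm F_{\cY^s}$.

If $\sigma>0$, or if $|\xi|\le1$, it also gives
\[
\mu^{-1/2}\jp^2|\hat\zeta|\lesssim\beta_F.
\]
In the remaining case $\sigma=0$, $d=1$, $\ep=1$, $|\xi|>1$, the same bound follows from $|\gamma\xi\hat\zeta|=|\hat u_n(\xi,0)|\lesssim\mu^{-1/2}\beta_F$ and $\mu=1+|\xi|$. Thus $\zeta\in\cZ^s$. Finally, $w=u+\ep\gamma E\zeta$ belongs to $\cH^s_0$, and $L_\ep(w,\zeta)=F$.
\end{proof}

\section{Nonlinear analysis}\label{s:non}

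Throughout this section $s\ge3$.

\subsection{Preliminaries}

Let $\mathcal U$ be the set of $(\ep,w,\zeta)\in\R\times\cX^s$ with $\norm{\ep\zeta}_{H^{s+3/2}}<\delta_0$. On $\mathcal U$ we set $\eta=\ep\zeta$ and define $u$ and $b$ by \eqref{wb}. The field $b$ is bounded, solenoidal, and tangent to $\Sigma$, and $Bu\in H^1(\Pi)$. Integrating by parts in the term containing $\nabla(Bu)$, we obtain for $\varphi\in V$
\begin{equation}\label{conv}
\int_\Pi[b\cdot\nabla(Mu)]\cdot M\varphi=-\gamma\int_\Pi\p_1u\cdot\varphi+\cB(w,u)(\varphi)+\int_\Pi\Big([b\cdot\nabla(Mu)]\cdot B\varphi-Bu\cdot(b\cdot\nabla\varphi)\Big).
\end{equation}
Define
\begin{multline*}
\mathcal R(\varphi)=\int_\Pi\Big([b\cdot\nabla(Mu)]\cdot B\varphi-Bu\cdot(b\cdot\nabla\varphi)\Big)
+\frac12\int_\Pi\Big(J\,\D_\eta(Mu):\D_\eta(M\varphi)-\D u:\D\varphi\Big)\\
+\sigma\int_\Sigma\big((1+|\nabla'\eta|^2)^{-1/2}-1\big)\nabla'\zeta\cdot\nabla'\varphi_n ,
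\end{multline*}
and, with $\mathcal F$ as in \eqref{F},
\[
\Xi(\ep,w,\zeta;f,\cT)=L_\ep(w,\zeta)+\cB(w,u)+\mathcal R-\mathcal F .
\]
By \eqref{flat}, \eqref{conv}, and Lemma \ref{l:basic}, for $\ep>0$ the equation $\Xi=0$ holds exactly when $(u,\eta)$ is a traveling wave with gravity $g/\ep$ and surface tension $\sigma/\ep$.

\begin{prop}\label{p:smooth}
The map $\Xi:\mathcal U\times\mathcal D^s\to\cY^s$ is well defined and $C^2$. The term $\mathcal R$ vanishes when $\ep=0$, and it vanishes to second order at $(w,\zeta)=0$.
\end{prop}

\begin{proof}
The term $L_\ep(w,\zeta)$ is a bounded polynomial in $(\ep,w,\zeta)$. By \eqref{Bs}, so is $\cB(w,u)$.

Consider $\mathcal R$. By the choice of $\delta_0$, the functions $B$, $J-1$, and $(\nabla\fF)^{-1}-I$ are analytic functions of $\eta$ with values in $H^{s+1}(\Pi)$, and they vanish at $\eta=0$. By \eqref{prod}, the quantities
\[
\nabla(Mu)=M\nabla u+(\nabla B)u,\qquad b\cdot\nabla(Mu),\qquad Bu\otimes b,\qquad\mathbb G=J\,\D_\eta(Mu)(\nabla\fF)^{-T}
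\]
are analytic with values in $T^s$. The first integral in $\mathcal R$ is thus covered by Lemma \ref{l:dual}(1)--(2), since $B^T[b\cdot\nabla(Mu)]\in T^s\cdot T^s\subset P^s$. The second integral equals
\[
\int_\Pi(M^T\mathbb G-\D u):\nabla\varphi+\sum_{j=1}^n\int_\Pi\big((\p_jB)^T\mathbb Ge_j\big)\cdot\varphi .
\]
Here $M^T\mathbb G-\D u\in T^s$ and $(\p_jB)^T\mathbb G\in P^s$, so the same two items apply. The third integral is covered by Lemma \ref{l:dual}(4). Every term of $\mathcal R$ is linear in $u$ or $\zeta$, with a coefficient that vanishes at $\eta=0$. This proves the claims about $\mathcal R$.

It remains to treat $\mathcal F$. The function $M^T\cT\cN-\cT e_n$ is a sum of products of $\cT$ with functions in $H^s(\R^d)$ that depend analytically on $\eta$. Such products lie in $L^1\cap H^s$, so Lemma \ref{l:dual}(3) applies. For the bulk force we write
\[
(\nabla\fF)^T(f\circ\fF)=f+\bar\eta\int_0^1(\p_nf)\circ(\mathrm{id}+t\bar\eta e_n)\,dt+(f_n\circ\fF)\nabla\bar\eta .
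\]
The first term lies in $L^1(\Pi)\cap T^s$. By Theorem \ref{a:comp}, the integral and $f_n\circ\fF$ are $C^2$ functions of $(f,\eta)$ with values in $H^s(\R^n)$. So the last two terms are $C^2$ with values in $P^s$, and Lemma \ref{l:dual}(2) applies.
\end{proof}

\subsection{Solvability for small data}\label{s:small}

\begin{proof}[Proof of Theorem \ref{t:small}]
Take $\ep=1$. We have $\Xi(1,0,0;0,0)=0$, and $\mathcal F$ vanishes identically when the data vanish. By Proposition \ref{p:smooth}, the derivative of $\Xi$ in $(w,\zeta)$ at this point is $L_1$, which is an isomorphism by Theorem \ref{t:iso}. The implicit function theorem gives, for small data, a locally unique zero of $\Xi$. It is a $C^2$ function of the data and vanishes with them, which gives the stated estimate.

The map $(w,\eta)\mapsto(w-\gamma E\eta,\eta)$ is an isomorphism from $\cX^s$ onto the closed subspace of $\cH^s\times\cZ^s$ defined by the kinematic condition. The theorem follows after shrinking $\rho$ and $\delta$.
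\end{proof}

\subsection{Solvability for large data}\label{s:large}

In this subsection $n=3$ and $\sigma>0$. At $\ep=0$ we have $\Xi=\cG(w,\zeta)-F_0$, where
\[
\cG(w,\zeta)=L_0(w,\zeta)+\cB(w,w),\qquad F_0(\varphi)=\int_\Pi f\cdot\varphi-\int_\Sigma\cT e_n\cdot\varphi .
\]
This is the Navier-Stokes problem below a flat wall with perfect slip, and $\zeta$ records the normal stress on the wall. For $a\in\cH^0_0$ and $z,\varphi\in\cH^0$, integration by parts, density, and Lemma \ref{l:basic}(3) give
\begin{equation}\label{B3}
\cB(a,z)(\varphi)=-\int_\Pi z\cdot(a\cdot\nabla\varphi),\qquad\cB(a,z)(z)=0,\qquad\norm{\cB(a,z)}_{\cY^0}\le\norm{|a||z|}_{L^2}.
\end{equation}

\begin{prop}\label{p:proper}
The map $\cG:\cX^s\to\cY^s$ is Fredholm of index zero and proper. Its only zero is the origin.
\end{prop}

\begin{proof}
\emph{Step 1: the Fredholm property.} The derivative of $\cG$ at $(w,\zeta)$ is $L_0$ plus the operator $z\mapsto\cB(w,z)+\cB(z,w)$. Suppose that $a\in L^4$ and that $z_k\rightharpoonup0$ in $\cH^0$. Approximating $a$ in $L^4$ by test functions and using Rellich's theorem, we find that $\norm{|a||z_k|}_{L^2}\to0$. By \eqref{B3} and the Leibniz rule, the added operator is compact from $\cH^s_0$ to $\cY^s$. Theorem \ref{t:iso} now gives the Fredholm property.

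\emph{Step 2: a priori bounds.} Let $\cG(w,\zeta)=F$ and put $D=\norm{\nabla w}_{L^2}$. Testing with $w$ and using Lemma \ref{l:korn}, we get
\begin{equation}\label{en}
D^2\lesssim\tfrac12\norm{\D w}_{L^2}^2=F(w).
\end{equation}
In particular, $F=0$ forces $w=0$, and then $\zeta=0$ by Theorem \ref{t:iso}.

Next we test with the field in $\cH^0_0$ whose transform is $-i\sgn(\gamma\xi_1)\hat w$. The viscous and boundary terms vanish. By \eqref{B3} and Lemma \ref{l:basic}(3),
\[
[w]^2\lesssim\norm F_{\cY^0}([w]+D)+\norm w_{L^4}^2D\lesssim\norm F_{\cY^0}([w]+D)+[w]D^2 .
\]
Therefore
\begin{equation}\label{half}
\norm w_{\cH^0}\le C_1(\norm F_{\cY^0}+D+D^2),
\end{equation}
with $C_1$ independent of $F$.

Now suppose that $\cG(w_k,\zeta_k)=F_k\to F$ in $\cY^s$. Given $\theta>0$, the convergence of $F_k$ provides $r>0$ such that $\norm{\beta_{F_k}}_{L^2(|\xi|<r)}\le\theta$ for all $k$. Splitting $w_k$ at the frequency $r$, we obtain
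\[
F_k(w_k)\le\theta\norm{w_k}_{\cH^0}+(1+1/r)^{1/2}\norm{F_k}_{\cY^0}\norm{\nabla w_k}_{L^2}.
\]
We insert this and \eqref{half} into \eqref{en}. For small $\theta$ the term $\theta C_1\norm{\nabla w_k}_{L^2}^2$ is absorbed, and so $\norm{\nabla w_k}_{L^2}$ is bounded. By \eqref{half}, $w_k$ is bounded in $\cH^0$.

\emph{Step 3: convergence in $\cX^0$.} Along a subsequence, $w_k\rightharpoonup w$ in $\cH^0_0$. By Rellich's theorem and the $L^4$ bound, $w_k\otimes w_k\rightharpoonup w\otimes w$ in $L^2$. Hence $w$ satisfies the equation with right side $F$ for all test functions in $\cH^0_0$, for which the term containing $\zeta$ is absent. Testing with $w$ gives
\[
\tfrac12\norm{\D w}_{L^2}^2=F(w)=\lim_kF_k(w_k)=\lim_k\tfrac12\norm{\D w_k}_{L^2}^2 .
\]
By Lemma \ref{l:korn}, $\nabla w_k\to\nabla w$ in $L^2$. By Lemma \ref{l:basic}(3), $w_k\to w$ in $L^4$. Thus $\cB(w_k,w_k)$ converges in $\cY^0$, and Theorem \ref{t:iso} shows that $(w_k,\zeta_k)$ converges in $\cX^0$.

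\emph{Step 4: convergence in $\cX^s$.} Suppose that $(w_k,\zeta_k)$ converges in $\cX^j$ for some $j<s$. Put $A_j(z)=\sum_{|\alpha|\le j}\norm{\p^\alpha z}_{L^4}$, so that $A_j(z)\lesssim\norm z_{\cH^j}$. If $|\alpha|=j+1$, then $\norm{\p^\alpha z}_{L^2}\le\norm z_{\cH^j}$. Ladyzhenskaya's inequality and \eqref{B3} therefore give, for $a,z\in\cH_0^{j+1}$,
\[
A_{j+1}(z)\lesssim\norm z_{\cH^j}^{1/4}\norm z_{\cH^{j+1}}^{3/4},\qquad
\norm{\cB(a,z)}_{\cY^{j+1}}\lesssim A_j(a)A_{j+1}(z)+A_{j+1}(a)A_j(z).
\]
By Theorem \ref{t:iso}, $\norm{w_k}_{\cH^{j+1}}\le C+C\norm{w_k}_{\cH^{j+1}}^{3/4}$ with $C$ independent of $k$. So $w_k$ is bounded in $\cH^{j+1}$.

The first inequality above now shows that $A_{j+1}(w_k-w_l)\to0$ as $k,l\to\infty$. The second shows that $\cB(w_k,w_k)$ converges in $\cY^{j+1}$. Hence $(w_k,\zeta_k)$ converges in $\cX^{j+1}$. By induction the subsequence converges in $\cX^s$, and $\cG$ is proper.
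\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
We use the degree described in Theorem \ref{a:deg}. The origin is the only zero of $\cG$, and $D\cG(0)=L_0$ is invertible. Since $\cG$ is proper and $\cY^s$ is connected,
\[
\deg_2(\cG,\cX^s,F_0)=\deg_2(\cG,\cX^s,0)=1.
\]
Thus the set $K=\cG^{-1}(F_0)$ is nonempty, and it is compact.

Fix the data and regard $\Xi$ as a function of $(\ep,w,\zeta)$. Its derivative in $(w,\zeta)$ is Fredholm of index zero on $\{0\}\times K$, and hence on a neighborhood of this set. There $\Xi$ is a Fredholm map of index one, so it is locally proper. By compactness there are $\ep_0>0$ and a bounded open set $O\supset K$ such that $[0,\ep_0]\times\overline O$ lies in this neighborhood and $\Xi$ is proper on $[0,\ep_0]\times\overline O$.

The zeros of $\Xi$ in $[0,\ep_0]\times\p O$ form a compact set, and none of them has $\ep=0$. After decreasing $\ep_0$ there are no such zeros. Homotopy invariance and excision now give
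\[
\deg_2(\Xi(\ep,\cdot),O,0)=\deg_2(\cG,O,F_0)=1\qquad\text{for }0\le\ep\le\ep_0 .
\]
So $\Xi(\ep,\cdot)$ has a zero in $O$. The stated bounds hold because $O$ is bounded and $\eta=\ep\zeta$.
\end{proof}

\subsection{Regularity, drag, and energy}\label{s:prop}

\begin{proof}[Proof of Theorem \ref{t:prop}]
\emph{Step 1: regularity.} Since $s\ge3$, Sobolev embedding gives $\eta\in C^{3,1/4}$, $\cT\in C^{1,1/4}$, and $f\in C^{0,1/4}$. We apply Theorem \ref{a:reg} three times, with $h=f-(v-\gamma e_1)\cdot\nabla v$. First $h\in L^2_{\rm loc}$, so $v\in H^2_{\rm loc}$. Then $h\in L^6_{\rm loc}$, so $v\in W^{2,6}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$. Finally $h\in C^{0,1/4}_{\rm loc}$, so $(v,q)\in C^2\times C^1$ up to the boundary.

Integrating by parts in \eqref{weak}, we see that the difference of the two sides of the stress condition in \eqref{NS} annihilates every compactly supported boundary field with zero flux. It is therefore a constant multiple of $\cN$, and we absorb the constant into $q$.

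\emph{Step 2: the energy identity.} Let $f=0$ and $\cT=PI$. Let $\varphi^j\in V$ be the part of $u$ with frequencies $|\xi|>1/j$. Then $\varphi^j\to u$ in $\cH^0$, and $\varphi^j_n\to-\gamma\p_1\eta$ in $L^2(\Sigma)$. Because $B,\nabla B\in L^2\cap L^\infty$, Lemma \ref{l:basic} gives
\[
\norm{Bz}_{L^2}+\norm{\nabla(Mz)}_{L^2}\le C\norm z_{\cH^0}\qquad\text{for }z\in\cH^0.
\]
Set $c(z,\varphi)=\int[b\cdot\nabla(Mz)]\cdot M\varphi$. The identity \eqref{conv} remains valid with $z$ in place of $u$, and with Theorem \ref{t:tri} it yields $|c(z,\varphi)|\le C\norm z_{\cH^0}\norm\varphi_{\cH^0}$.

Since $b$ is solenoidal and tangent to $\Sigma$, we have $c(\varphi^j,\varphi^j)=0$. Hence $c(u,\varphi^j)=c(u-\varphi^j,\varphi^j)\to0$. Passing to the limit in \eqref{flat} gives
\[
\tfrac12\int_{\Omega_\eta}|\D v|^2=\gamma\int_{\R^d}(g\eta-\sigma\cK(\eta)+P)\p_1\eta .
\]
The terms containing $g$ and $\sigma$ are multiples of the integrals of $\p_1(\eta^2)$ and $\p_1(\sqrt{1+|\nabla'\eta|^2}-1)$, so they vanish. This proves the identity in \eqref{drag}.

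Suppose that $\D v=0$. Then $v$ is a rigid motion that vanishes at infinity, so $v=0$. The kinematic condition and $\eta\in L^2$ give $\eta=0$. Testing with $E\psi$ for $\psi\in C_c^\infty(\R^d)$ gives $\p_1P=0$, so $P=0$. This proves the strict inequality in \eqref{drag}.

\emph{Step 3: the kinetic energy.} Suppose that $v\in L^2(\Omega_\eta)$. For large $R$ we test \eqref{weak} with
\[
\phi_R=\p_n\psi_R\,e_1-\p_1\psi_R\,e_n,\qquad\psi_R=y_n\,\chi(y_1/R)\prod_{j=2}^n\chi(y_j/\sqrt R).
\]
Integrating by parts and using the kinematic condition, we obtain
\begin{multline}\label{mom}
\int_{\Omega_\eta}v\cdot\big(\gamma\p_1\phi_R-\Delta\phi_R-v\cdot\nabla\phi_R\big)+\int_{\R^d}v\cdot(\D\phi_R)\cN\,dy'\\
=-\int_{\R^d}(g\eta-\sigma\cK(\eta)+P)\,\phi_R\cdot\cN\,dy' .
\end{multline}
We have $|\nabla\phi_R|\lesssim R^{-1/2}$ and $|\p_1\phi_R|+|\Delta\phi_R|\lesssim R^{-1}$. These derivatives vanish for $|y|\le\sqrt R$, and their support has measure $\lesssim R^{(n+1)/2}\le R^2$. So the first integral in \eqref{mom} is bounded by a constant times
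\[
\norm v_{L^2(|y|>\sqrt R)}+R^{-1/2}\norm v_{L^2}^2,
\]
which tends to zero.

Near the free surface, $\psi_R=y_n\vartheta_R(y')$, where $\vartheta_R$ is a cutoff whose support has measure $\lesssim R^{n/2}$. On the surface this gives
\[
\phi_R\cdot\cN=-\p_1(\eta\vartheta_R),\qquad|(\D\phi_R)\cN|\lesssim R^{-1}+R^{-1/2}|\nabla'\eta| .
\]
Hence $\norm{(\D\phi_R)\cN}_{L^2(\R^d)}\le C(R^{n/4-1}+R^{-1/2})\to0$. Since $v\in H^1(\Omega_\eta)$ has a square integrable trace, the second integral in \eqref{mom} also tends to zero.

The right side of \eqref{mom} tends to $\int(g\eta-\sigma\cK(\eta)+P)\p_1\eta=\int P\p_1\eta$. So $\int P\p_1\eta=0$, which contradicts Step 2.
\end{proof}

\appendix

\section{Analysis tools}\label{s:app}

\begin{thm}[Composition {\cite[Theorem 1.1]{IKT}}]\label{a:comp}
Let $s>n/2+1$ and $r\ge0$ be integers. Consider the orientation preserving $C^1$ diffeomorphisms $\Psi$ of $\R^n$ with $\Psi-\mathrm{id}\in H^s$. The map $(h,\Psi-\mathrm{id})\mapsto h\circ\Psi$ is of class $C^r$ from the corresponding open subset of $H^{s+r}\times H^s$ into $H^s$.
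\end{thm}

\begin{thm}[Degree modulo two \cite{Sm,ET}]\label{a:deg}
Consider $C^2$ maps between separable Banach spaces whose derivatives are Fredholm.
\begin{enumerate}
\item Every point has a closed neighborhood on which such a map is proper.
\item Let $O$ be open, let $\cG$ have index zero and be proper on $\overline O$, and let $y\notin\cG(\p O)$. All regular values near $y$ have finitely many preimages in $O$, and their numbers have a common parity $\deg_2(\cG,O,y)$. If this degree is nonzero, then $y\in\cG(O)$.
\item The degree is locally constant in $y$. It is unchanged when $O$ is replaced by an open subset containing $\cG^{-1}(y)\cap O$. It is invariant under proper $C^2$ Fredholm homotopies that omit $y$ on $\p O$.
\end{enumerate}
\end{thm}

\begin{thm}[Regularity under slip conditions \cite{SoS,ADN}]\label{a:reg}
Let $\Omega$ be a domain with $C^{3,\alpha}$ boundary and unit normal $\nu$, where $0<\alpha<1$. Let $v\in H^1_{\rm loc}(\overline\Omega)$ be solenoidal, and suppose that
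\[
\tfrac12\int_\Omega\D v:\D\phi=\int_\Omega h\cdot\phi+\int_{\p\Omega}k\cdot\phi
\]
for all compactly supported solenoidal $\phi\in H^1(\Omega)$ tangent to $\p\Omega$. Assume that $v\cdot\nu\in C^{2,\alpha}$ and $k\in C^{1,\alpha}$ locally on $\p\Omega$. Then $-\Delta v+\nabla q=h$ for some $q$, and the following hold locally up to the boundary. If $h\in L^p$ with $2\le p<\infty$, then $(v,q)\in W^{2,p}\times W^{1,p}$. If $h\in C^{0,\alpha}$, then $(v,q)\in C^{2,\alpha}\times C^{1,\alpha}$.
\end{thm}

\end{document}
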